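\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmM}{Main Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ec}{\mathcal E}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Linear inequalities for coconvex bodies]
{Universality of linear inequalities for coconvex bodies and mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $d\ge 3$, linear inequalities between mixed
volumes of coconvex bodies, or between mixed multiplicities of ideals, can encode
any recursively enumerable system of linear conditions.
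In particular, their validity is undecidable, and their best constants can be
non-computable numbers.
\end{abstract}
\maketitle

\section{Introduction}
Our point of departure is the Aleksandrov--Fenchel inequality for coconvex bodies,
together with its algebraic prototype.
Fix a closed convex cone $C\subset\R^d$ that has interior points and contains no line.
A \emph{coconvex body} is a nonempty bounded set of the form $C\setminus\Delta$,
where $\Delta\subset C$ is closed and convex.
Such bodies are added by the rule
$(C\setminus\Delta)\oplus(C\setminus\Delta')=C\setminus(\Delta+\Delta')$.
For coconvex bodies $A_1,\dots,A_k$ and positive $t_i$, one has \cite{KT}
$$
d!\,\Vol(t_1A_1\oplus\dots\oplus t_kA_k)=
\sum_{i_1,\dots,i_d}e(A_{i_1},\dots,A_{i_d})\,t_{i_1}\cdots t_{i_d},
$$
with symmetric coefficients called the (normalized) \emph{mixed volumes}.
If $I_1,\dots,I_k$ are $\mf$-primary ideals in a $d$-dimensional Noetherian local
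ring with maximal ideal $\mf$, then the Hilbert--Samuel multiplicity of
$I_1^{t_1}\cdots I_k^{t_k}$ has an expansion of the same shape.
Its coefficients $e(I_{i_1},\dots,I_{i_d})$ are the \emph{mixed multiplicities}.
The two notions meet when $C$ is a rational polyhedral cone: mixed multiplicities
of monomial ideals in the local ring of the semigroup $C\cap\Z^d$ are the mixed
volumes of the complements of their Newton polyhedra \cite{KK}.

Extend $e$ multilinearly to formal real combinations of bodies, or of ideals.
Then, for every such combination $u$ and all bodies (or ideals) $w_3,\dots,w_d$,
$$
e(u,u,w_3,\dots,w_d)\ge 0.\eqno{(AF)}
$$
For bodies, this is the theorem of Khovanski\u\i{} and Timorin \cite{KT}.
For ideals, it goes back to Teissier \cite{Te} and Rees--Sharp \cite{RS};
see \cite{KK}.

Once the coefficients of $u$ are chosen, $(AF)$ is \emph{linear} in the mixed volumes.
This has no counterpart for compact convex sets: every monomial of degree $d$ is a
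volume polynomial, so their mixed volumes obey no linear inequalities except those
implied by non-negativity.
One would therefore like to know all linear inequalities of the coconvex theory.
For $d=2$, the answer is simple: $\sum c_{ij}e(A_i,A_j)\ge0$ always holds exactly
when the form $\sum c_{ij}t_it_j$ is non-negative for $t_i\ge 0$, and the same is true
for ideals. The short argument is given at the end of the paper.
From dimension three on, the answer is as complicated as it can be.

By an \emph{integer form in $k$ arguments}, we mean an integer linear combination
of the symbols $e(w_{i_1},\dots,w_{i_d})$, $1\le i_1,\dots,i_d\le k$.
It can be evaluated on $k$ bodies or on $k$ ideals.
A subset of $\Z^n$ is \emph{recursively enumerable} if some algorithm lists its elements.
We write $|\cdot|$ for the Euclidean norm.

\begin{thmM}
Let $d\ge3$, and let $E\subset\Z^n$ be recursively enumerable.
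There exist $k$ and integer forms $\Lambda_0,\dots,\Lambda_n$ in $k$ arguments such that,
for $\lambda\in\R^n$ with $|\lambda|\le1$, the following statements about the inequality
$$
\lambda_1\Lambda_1+\dots+\lambda_n\Lambda_n\le\Lambda_0
$$
are equivalent:
\begin{enumerate}
\item its coefficients satisfy $\la\lambda,x\ra\le0$ for all $x\in E$;
\item it holds for all $\mf$-primary ideals in all $d$-dimensional Noetherian local rings;
\item it holds for all coconvex bodies in all cones $C\subset\R^d$;
\item it holds for all $\mf$-primary monomial ideals in $d$ variables.
\end{enumerate}
\end{thmM}

Enumerability is the natural limit for such a statement.
Indeed, one can list all tuples of monomial ideals and compute their mixed
multiplicities, so (4) is always a recursively enumerable system of linear
conditions on $\lambda$.

The closest earlier work is that of Folkerts \cite{Fo} on the Heine--Shephard problem.
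He shows that the volume polynomials of $k$ compact convex sets in $\R^d$ form a
semialgebraic set only if $k\le2$ or $d\le2$, and that membership in this set is
undecidable for $k\ge25$, $d\ge3$.
Those results concern nonlinear conditions, and we do not use them.
Undecidability of linear inequalities is known for graph densities, by a theorem of
Hatami and Norine \cite{HN}.
Several ideas in our proof are borrowed.
Positivity of $(AF)$ is derived from the signs of a matrix, as in Mumford \cite{Mu}
and Fillastre \cite{Fi}.
Mixed volumes are read as Dirichlet forms on a graph, as in Shenfeld--van Handel
\cite{SH}, and we use the standard Hardy, contraction and Kato inequalities for such forms.
Diophantine equations are turned into products of commuting matrices, cf.\ \cite{Be}.

The following consequences hold for every $d\ge3$ and for each of the classes in
(2), (3) and (4). We have not tried to minimize the number of arguments.

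\noindent\emph{Undecidability:} there is a $k$ such that no algorithm decides whether a
given integer form in $k$ arguments is always non-negative.

\noindent\emph{Best constants:} let $\alpha>0$ be the limit of a computable increasing
sequence of rational numbers. There are integer forms $\Phi$ and $\Psi\ge0$ such that
$\Phi\le c\,\Psi$ always holds if and only if $c\ge\alpha$.
Thus $\pi$ is the best constant in an inequality between mixed multiplicities,
and so are some non-computable numbers.

\noindent\emph{No finite description:} if $k\ge26$, or $k\ge25$ and $d=3$, then the closure
of the set of positive multiples of the vectors $\bigl(e(w_{i_1},\dots,w_{i_d})\bigr)$
is not semialgebraic.

\section{Proof of the Main Theorem}
We need an elementary identity.
Let $V$ be a finite set, $(\delta_v)$ the standard basis of $\R^V$, and $Q$ a symmetric
bilinear form with $Q(\delta_v,\delta_{v'})\le0$ for $v\ne v'$.
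If $z\in\R^V$ has positive entries, then expanding the squares gives
$$
Q(u,u)=\sum_v Q(\delta_v,z)\frac{u_v^2}{z_v}
+\sum_{\{v,v'\}}|Q(\delta_v,\delta_{v'})|\,z_vz_{v'}
\Bigl(\frac{u_v}{z_v}-\frac{u_{v'}}{z_{v'}}\Bigr)^2.\eqno{(Q)}
$$
Define a \emph{model} as a symmetric trilinear form $T$ on some $\R^V$ together with
vectors $h_1,\dots,h_k\in\R^V$ with positive entries, such that
$$
T(\delta_v,\delta_{v'},h_i)\le0\quad(v\ne v'),\qquad T(\delta_v,h_i,h_j)\ge0.
$$

\medskip\noindent\emph{From ideals to models.}
For ideals in dimension $d$, we set
$$
T(u,v,w)=e(u,v,w,H,\dots,H),
$$
where $H$ is one more $\mf$-primary ideal, absent if $d=3$.
We claim that a linear inequality between the numbers $T(h_i,h_j,h_l)$ that holds in all
models also holds for the numbers $T(I_i,I_j,I_l)$.

We may assume that the residue field is infinite.
By the Risler--Teissier theorem, $T(I_i,I_j,I_l)$ is then the mixed multiplicity of
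$I_i,I_j,I_l$ in the quotient of the ring by $d-3$ sufficiently general elements of $H$.
By completion and the associativity formula, these numbers are a fixed positive combination
of the corresponding numbers for three-dimensional complete local domains
(see \cite[Chapter 17]{HS} for these reductions).
So let the ring be such a domain.

Every reduced separated quasi-excellent Noetherian scheme of dimension three is the image
of a regular scheme under a proper birational morphism \cite{CP}.
Apply this to the blow-up of $I_1\cdots I_k$ to get a regular scheme $Y$.
Then $I_i\mathcal O_Y=\mathcal O_Y(-D_i)$ with $D_i=\sum_{v\in V}h_i(v)\Gamma_v$,
where $\Gamma_v$ are the components of the closed fiber and $h_i(v)>0$.
Ramanujam's formula \cite{Ra} says that the multiplicity of an $\mf$-primary ideal $I$ with
$I\mathcal O_Y=\mathcal O_Y(-D)$ is $D^3$.
Hence $e(I_i,I_j,I_l)=D_i\cdot D_j\cdot D_l$.
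The sheaves $\mathcal O_Y(-D_i)$ are globally generated, so
$\Gamma_v\cdot\Gamma_{v'}\cdot D_i\le0$ for $v\ne v'$, and
$\Gamma_v\cdot D_i\cdot D_j\ge0$.
The intersection form is thus a model, which proves the claim.

\medskip\noindent\emph{From bodies to ideals.}
Let $A_i=C\setminus\Delta_i$.
Choose a linear function $\xi$, positive on $C\setminus\{0\}$, with $\xi<1$ on all $A_i$.
Exhaust the interior of $C$ by increasing rational polyhedral cones $C_N\subset C$, taking
$C_N=C$ if $C$ is the orthant.
Exhaust the interior of $\Delta_i$ by increasing rational polyhedra
$\Delta_{iN}=\Delta_{iN}+C_N\subset\Delta_i\cap C_N$ containing $C_N\cap\{\xi\ge2\}$.
The sets $C_N\setminus\sum t_i\Delta_{iN}$ lie in $\{\xi\le2\sum t_i\}$.
By monotone convergence, applied to the cones and to the polyhedra separately, their volumes
tend to $\Vol(\bigoplus t_iA_i)$.
So the mixed volumes converge too.
After a common dilation, the $\Delta_{iN}$ are Newton polyhedra of monomial ideals.

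This proves $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is immediate.
It also shows that a linear inequality violated by bodies in $\R^3_{\ge0}$ is violated by
monomial ideals $I_1,\dots,I_k$ in three variables.
Such a violation persists in dimension $d$, with $T$ as above.
Indeed, add variables $x_4,\dots,x_d$, and take the ideals $I_i+(x_4,\dots,x_d)$ and
$H=I_1\cdots I_k+(x_4,\dots,x_d)$.
Setting $d-3$ general elements of $H$ equal to zero expresses the new variables as power
series in the old ones that belong to $I_1\cdots I_k$.
The quotient is the original ring with the original ideals.

\medskip\noindent\emph{An inequality attached to a set of matrices.}
Fix $b\in\R^m$ and real $m\times m$ matrices $M_1,\dots,M_q$ of operator norm at most $1$.
Put $M_0=0$.
Let $K$ be the smallest closed convex cone that contains $b$ and is mapped into itself by
all $M_a$, and let
$$
K^\circ=\{\ell\in\R^m\mid \la\ell,x\ra\le0\text{ for all }x\in K\}.
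$$
Our inequality has $4m+2q+11$ arguments. One is called $Z$, and the others are
$$
G_{ji}^+,\ G_{ji}^-\ (1\le i\le m),\quad P_{ja}\ (0\le a\le q),\quad
U_j,\ S_j,\ B_j',\ B_j'',\qquad j\in\{0,1\}.
$$
Introduce the linear combinations
\begin{gather*}
G_j=\sum_i(G_{ji}^++G_{ji}^-),\qquad P_j=\sum_{a\ge0}P_{ja},\qquad B_j=B_j'-B_j'',\\
F_j=S_j+\sum_{a\ge1}P_{1-j,a}-P_j,\qquad R_j=F_j-B_j,
\end{gather*}
and the following $m$-tuples of linear combinations:
$$
X_j=(G_{ji}^+-G_{ji}^-+b_iU_j)_{1\le i\le m},\qquad Y_{ja}=X_j-M_aX_{1-j}.
$$
For an $m$-tuple $X$, let $T(X,X,w)$ be the sum of $T(u,u,w)$ over the components $u$ of $X$.
Given $\ell\in\R^m$, consider the inequality
\begin{equation}\tag{$I_\ell$}
\begin{split}
2T(\la\ell,X_1\ra,S_1,Z)\le\sum_{j=0}^1\Bigl(&T(B_j,B_j,G_j+P_j)
+\sum_{a\ge0}T(Y_{ja},Y_{ja},P_{ja})\\
&+T(R_j,R_j,Z)+T(X_j,X_j,Z)\\
&+T(Z,Z,G_j+2P_j)\Bigr).
\end{split}
\end{equation}
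Every term on the right is non-negative by $(AF)$.

\begin{prop}
If $\ell\in K^\circ$ and $|\ell|\le1$, then $(I_\ell)$ holds in every model.
If $\ell\notin K^\circ$, then $(I_\ell)$ fails for some coconvex bodies in $\R^3_{\ge0}$.
\end{prop}

\noindent\emph{Proof of the first assertion.}
The arguments are now positive functions on $V$, and $X_j$, $Y_{ja}$ are maps $V\to\R^m$.
Nonlinear operations on them are applied pointwise.
Put $\Ec(u,u')=T(u,u',Z)$.
If $w$ is a sum of arguments, then
$$
\Ec(u,w)=\sum_vu_v\,\mu_w(v),\qquad\text{where }\mu_w(v)=T(\delta_v,w,Z)\ge0 .
$$
In particular, $\Ec(u,w)$ is monotone in $u$.
Apply $(Q)$ to the form $T(\cdot,\cdot,w)$ with $z=Z$, and drop the second sum.
Since $2|Y|\le|Y|^2/Z+Z$, we get, for any scalar or vector function $Y$,
$$
2\Ec(|Y|,w)\le T(Y,Y,w)+T(Z,Z,w).\eqno{(H)}
$$

Let $\rho_j=\dist(X_j,K)$.
Identity $(Q)$ for the form $\Ec$, with $z=Z$, shows that $\Ec$ is non-negative.
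As $\dist(\cdot,K)$ is positively homogeneous and $1$-Lipschitz, it also shows that
$$
\Ec(\rho_j,\rho_j)\le T(X_j,X_j,Z).\eqno{(C)}
$$
Next, $\dist(x,K)$ is the maximum of $\la g,x\ra$ over $g\in K^\circ$ with $|g|\le1$.
Fix $v$, and take $g$ attaining the maximum for $x=X_j(v)$.
The function $\rho_j-\la g,X_j\ra$ is non-negative and vanishes at $v$, so
$\Ec(\delta_v,\rho_j-\la g,X_j\ra)\le0$.
Using $|g_i|\le1$ and $\la g,b\ra\le0$, we obtain
$$
\Ec(\delta_v,\rho_j)\le\Ec(\delta_v,\la g,X_j\ra)\le\mu_{G_j}(v).\eqno{(K)}
$$

We now estimate $\Ec(\rho_j,F_j)$ from above, omitting the index $j$.
Write $B=B_+-B_-$ with $B_\pm=\max(\pm B,0)$, so that $F=B_++(R-B_-)$.
By $(K)$, we have $\Ec(\rho,B_+)\le\Ec(|B|,G)$.
The functions $B_\pm$ have disjoint supports, hence $\Ec(B_-,B_+)\le0$.
Since $F+P$ is a sum of arguments,
$$
\Ec(B_-,B_--R)=\Ec(B_-,B_+)-\Ec(B_-,F)\le\Ec(B_-,P)\le\Ec(|B|,P).
$$
It follows that
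\begin{align*}
\Ec(R-B_-,R-B_-)&=\Ec(R,R)+2\Ec(B_-,B_--R)-\Ec(B_-,B_-)\\
&\le\Ec(R,R)+2\Ec(|B|,P).
\end{align*}
Also $2\Ec(\rho,R-B_-)\le\Ec(\rho,\rho)+\Ec(R-B_-,R-B_-)$. Therefore
$$
2\Ec(\rho,F)\le2\Ec(|B|,G+P)+\Ec(\rho,\rho)+\Ec(R,R),
$$
and $(H)$ and $(C)$ turn this into
\begin{equation}\tag{$F$}
\begin{split}
2\Ec(\rho_j,F_j)\le{}&T(B_j,B_j,G_j+P_j)+T(Z,Z,G_j+P_j)\\
&+T(X_j,X_j,Z)+T(R_j,R_j,Z).
\end{split}
\end{equation}

For an estimate from below, note that $\dist(M_ax,K)\le\dist(x,K)$.
Thus $\rho_j\le\rho_{1-j}+|Y_{ja}|$ for $a\ge1$, while $\rho_j\le|X_j|=|Y_{j0}|$.
Consequently,
\begin{align*}
\sum_j\Ec(\rho_j,F_j)
&=\sum_j\Bigl(\Ec(\rho_j,S_j)-\Ec(\rho_j,P_{j0})
 +\sum_{a\ge1}\Ec(\rho_{1-j}-\rho_j,P_{ja})\Bigr)\\
&\ge\Ec(\rho_1,S_1)-\sum_j\sum_{a\ge0}\Ec(|Y_{ja}|,P_{ja}).
\end{align*}
Combine this with $(F)$, and apply $(H)$ to the terms of the last sum.
We see that $2\Ec(\rho_1,S_1)$ is at most the right-hand side of $(I_\ell)$.
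Finally, $\la\ell,X_1\ra\le\rho_1$ by the assumptions on $\ell$.
This proves the first assertion.

\medskip\noindent\emph{Support functions.}
Let $D=\{p\in\R^3_{\ge0}\mid p_1+p_2+p_3=1\}$.
Call a function on $D$ \emph{admissible} if it is continuous, concave, piecewise affine,
zero on the boundary and positive inside.
Admissible functions are exactly the functions $p\mapsto\min_{x\in\Delta}\la x,p\ra$,
where $\Delta$ is a polyhedron and $\R^3_{\ge0}\setminus\Delta$ is a coconvex body.
The operation $\oplus$ becomes addition, so $T$ is a trilinear form on differences of
admissible functions.
The usual facet formula holds for coconvex bodies \cite{Sc}:
$$
T(u,v,w)=\sum_{p\in\operatorname{int}D}u(p)\,m_p(v,w).
$$
Here, for admissible $v,w$, the number $m_p(v,w)$ is the mixed area of the faces of their
polyhedra with normal $p$, times a positive factor depending only on $p$.
If $v$ or $w$ is affine near $p$, then its face is a point, and $m_p(v,w)=0$.
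In particular,
$$
T(u,u,w)=0\quad\text{if $w$ is affine near every point where $u\ne0$.}\eqno{(L)}
$$
If $v$ and $w$ bend along two straight lines crossing at $p$, then the faces are
non-parallel segments, and $m_p(v,w)>0$.

The admissible function $\tau=\min(p_1,p_2,p_3)$ bends along three segments.
Fix an integer $n\ge6$.
Near an inner point of one of these segments, choose affine coordinates $(s,t)$ on such a
small scale that the box $[-2,n+2]\times[-7,7]$ lies inside $D$, and $\tau$ bends in this box
precisely along $t=0$.
Triangulate the plane by the lines $s\in\Z$, $t\in\Z$ and $s+t\in\Z$.

A \emph{profile} is a function on $[0,n]$ that is affine on each segment between consecutive
integers.
For a profile $f$ and $y\in\{1,3,5\}$, let $f^{(y)}$ be the function that is affine on each
triangle, equals $f(s)$ at the integer points of $[0,n]\times[-y,y]$, and vanishes at all other
integer points.
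It depends linearly on $f$, and it equals $f(s)$ on the whole of this rectangle.
If $f(c)=0$ for an integer $c$, then $f^{(y)}$ vanishes on the line $s=c$.
Put
$$
\Omega_y=[1,n-1]\times[1-y,y-1].
$$
If $f$ vanishes on $[0,1]\cup[n-1,n]$, then $f^{(y)}$ vanishes outside the interior of
$\Omega_{y+2}$.

\begin{lem}
There is an admissible function $W_y$, affine on $\Omega_y$, such that for every concave
profile $f$ the function $NW_y+f^{(y)}$ is admissible for all large $N$.
\end{lem}

\begin{proof}
Consider the edges $\gamma$ of the triangulation that lie in $[-1,n+1]\times[-y-1,y+1]$
and miss the open rectangle $(0,n)\times(-y,y)$.
Each of them is disjoint from $\Omega_y$.
Choose an affine function $\psi$ that is negative on $\Omega_y$ and positive on $\gamma$,
and a nonzero affine function $\chi$ that vanishes on $\gamma$.
If $\chi$ is small enough, then the convex function $g_\gamma=\max(0,\psi+|\chi|)$ vanishes on
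$\Omega_y$. It bends along all of $\gamma$.
Set $W_y=\min(c-\sum_\gamma g_\gamma,\ c'\tau)$, where $c>\sum_\gamma g_\gamma$ on $D$, and $c'$ is
so large that the first term is the smaller one in the box.
Concavity of a continuous piecewise affine function can be checked across its edges.
The function $f^{(y)}$ can fail this test only across the edges $\gamma$, and there $NW_y$
prevails for large $N$.
Positivity holds for large $N$ because $f^{(y)}$ is supported in the box.
\end{proof}

\noindent\emph{Proof of the second assertion.}
As $\ell\notin K^\circ$, there are $r\ge1$ and $a_1,\dots,a_{r-1}\in\{1,\dots,q\}$ with
$\la\ell,M_{a_1}\cdots M_{a_{r-1}}b\ra>0$.
Put $a_r=0$ and $n=2r+4$.
We record this product along the overlapping intervals $J_\nu=[2\nu,2\nu+3]$,
$1\le\nu\le r$.
Below, $\nu\equiv j$ means that $\nu$ and $j$ have the same parity.
Intervals of the same parity are disjoint.

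Let $\kappa_c(s)=-\max(s-c,0)$.
The profile $\varphi_\nu=3\kappa_{2\nu+1}-2\kappa_{2\nu}-\kappa_{2\nu+3}$ is positive in the
interior of $J_\nu$ and zero elsewhere.
Define concave profiles by $\sigma_0=0$, $\sigma_1=\kappa_3$ and
$$
p_{ja}=\sum_{\nu\equiv j,\ a_\nu=a}3^{-\nu}\kappa_{2\nu+3}+
\begin{cases}2\sum_{\nu\equiv j}3^{-\nu}\kappa_{2\nu},&a=0,\\ 0,&a\ge1.\end{cases}
$$
Since $2\nu+3=2(\nu+1)+1$, they satisfy
$$
\beta_j:=\sigma_j+\sum_{a\ge1}p_{1-j,a}-\sum_{a\ge0}p_{ja}
=\sum_{\nu\equiv j}3^{-\nu}\varphi_\nu .
$$

Define vectors $\eta_r=2b$ and $\eta_\nu=\frac13M_{a_\nu}\eta_{\nu+1}$ for $\nu<r$.
Let $x_j$ be the $\R^m$-valued profile that, on $J_\nu$ with $\nu\equiv j$, equals
$(s-2\nu)\eta_\nu$ if $\nu<r$ and $\varphi_r(s)b$ if $\nu=r$, and that vanishes at all remaining
integers.
Then $x_j(2\nu+1)=\eta_\nu$ for all $\nu\equiv j$.
In particular, $\la\ell,x_1(3)\ra>0$.
Moreover,
$$
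x_j(c)=M_a\,x_{1-j}(c)\quad\text{whenever $p_{ja}$ bends at $c$.}\eqno{(X)}
$$
Indeed, for $c=2\nu+3$ with $\nu<r$, this reads $3\eta_\nu=M_{a_\nu}\eta_{\nu+1}$.
In the other cases, $a=0$ and $x_j(c)=0$.

Put $u_j=3\kappa_{2r+1}$ if $r\equiv j$, and $u_j=0$ otherwise.
Then $x_j-u_jb$ is affine on every $J_\nu$ with $\nu\equiv j$, and it vanishes on $[0,1]$.
Expand its $i$-th component in the functions $\kappa_c$, and separate the coefficients by sign.
This writes the component as $g_{ji}^+-g_{ji}^-$ with concave profiles $g_{ji}^\pm$, and
$$
\beta_j(c)=0\quad\text{whenever some $g_{ji}^\pm$ or some $p_{ja}$ bends at $c$.}\eqno{(B)}
$$

Fix a large $N$, and numbers $N_i^\pm\ge N$ with $N_i^+-N_i^-+Nb_i=0$.
For $\eps>0$, the following functions are admissible by the Lemma:
\begin{gather*}
Z=\eps^2\tau,\qquad P_{ja}=NW_5+p_{ja}^{(5)},\qquad S_j=NW_5+\sigma_j^{(5)},\\
G_{ji}^\pm=\eps\bigl(N_i^\pm W_3+(g_{ji}^\pm)^{(3)}\bigr),\qquad
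U_j=\eps\bigl(NW_3+u_j^{(3)}\bigr),\\
B_j'=NW_1+\sigma_j^{(1)}+\sum_{a\ge1}p_{1-j,a}^{(1)},\qquad
B_j''=NW_1+\sum_{a\ge0}p_{ja}^{(1)}.
\end{gather*}
The functions $W_y$ cancel in the combinations
$$
B_j=\beta_j^{(1)},\qquad F_j=\beta_j^{(5)},\qquad X_j=\eps\,x_j^{(3)}.
$$
All of $\beta_j$, $x_j$ vanish on $[0,1]\cup[n-1,n]$.

We check that the first three kinds of terms on the right of $(I_\ell)$ vanish by $(L)$.
The function $B_j$ is nonzero only in the interior of $\Omega_3$.
There $G_j+P_j$ bends only along lines $s=c$, on which $B_j=0$ by $(B)$.
The function $Y_{ja}$ is nonzero only in the interior of $\Omega_5$.
There $P_{ja}$ bends only along lines $s=c$, on which $Y_{ja}=0$ by $(X)$.
The function $R_j=\beta_j^{(5)}-\beta_j^{(1)}$ is supported in the box and vanishes on the line
$t=0$, where $Z$ bends.

The remaining terms, $T(X_j,X_j,Z)$ and $T(Z,Z,G_j+2P_j)$, are $O(\eps^4)$.
As for the left-hand side, the only interior point of $\Omega_5$ near which neither $S_1$ nor
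$\tau$ is affine is $(s,t)=(3,0)$.
So the left-hand side equals
$$
2\eps^3\,\la\ell,x_1(3)\ra\,m_{(3,0)}(S_1,\tau),
$$
which is a fixed positive multiple of $\eps^3$.
Hence $(I_\ell)$ fails for small $\eps$, and the Proposition is proved.

\medskip\noindent\emph{End of the proof.}
Return to the set $E\subset\Z^n$ of the Main Theorem.
Recursively enumerable sets are Diophantine \cite{Ma}.
Writing integers as differences of non-negative ones, we find an integer polynomial $f$ in
$q$ variables and a linear map $x:\Z^q\to\Z^n$ such that
$$
E=\{x(y)\mid y\in\Z_{\ge0}^q,\ f(y)=0\}.
$$
Set
$$
f_\lambda(y)=\la\lambda,x(y)\ra-f(y)^2\bigl(1+|x(y)|^2\bigr).
$$
If $|\lambda|\le1$, then $f_\lambda(y)<0$ at all integer points with $f(y)\ne0$.
So statement (1) means that $f_\lambda\le0$ on $\Z^q_{\ge0}$.

Let $\theta(y)\in\R^m$ be the vector of all monomials in $y$ of degree at most $2\deg f+2$.
Increasing $y_a$ by $1$ acts on $\theta(y)$ by an integer matrix.
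Let $M_a$ be this matrix divided by a large integer, and put $b=\theta(0)$.
Then $K$ is the closed convex cone spanned by the vectors $\theta(y)$, $y\in\Z_{\ge0}^q$.
Write $f_\lambda(y)=N\la\ell_\lambda,\theta(y)\ra$, with an integer $N$ so large that
$|\ell_\lambda|\le1$ whenever $|\lambda|\le1$.
Statement (1) is now equivalent to $\ell_\lambda\in K^\circ$.

The vector $\ell_\lambda$ is an affine function of $\lambda$ with rational coefficients.
After clearing denominators, $(I_{\ell_\lambda})$ takes the form
$\sum\lambda_i\Lambda_i\le\Lambda_0$, with $H$ as an additional argument if $d>3$.
The Proposition and the two reductions above give $(1)\Rightarrow(2)$ and $(4)\Rightarrow(1)$.
This completes the proof of the Main Theorem.

\medskip\noindent\emph{The consequences.}
Let $\Sigma\subset\Z$ be recursively enumerable but undecidable, and let
$E=\{(1,y,y^2)\mid y\in\Sigma\}$.
Given $y_0\in\Z$, take for $\lambda$ a small positive rational multiple of the coefficient vector
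of $1-2(y-y_0)^2$.
The resulting inequality always holds if and only if $y_0\notin\Sigma$.
This proves undecidability.

For the statement on best constants, let $E$ consist of the pairs $(a,-a')$ with positive integers
$a,a'$ such that $a/a'<\alpha$.
Put $\Phi=\Lambda_1-\Lambda_0$ and $\Psi=\Lambda_0-\Lambda_2$.
Taking $\lambda=(0,1)$ shows that $\Psi\ge0$.
For $c\ge0$, the inequality $\Phi\le c\,\Psi$ corresponds to $\lambda=(1,c)/(1+c)$, so it always
holds exactly when $c\ge\alpha$.

For the last consequence, use the Proposition with $m=3$, $q=1$, $b=(1,1,1)$ and
$M_1=\operatorname{diag}(1,\frac12,\frac14)$.
This takes $25$ arguments, and one more if $d>3$.
If the set in question were semialgebraic, then, by the Tarski--Seidenberg theorem, so would be
the set of $\ell$ in the unit ball for which $(I_\ell)$ always holds.
The same would follow for $K^\circ$, for $K$, and for the set of extreme rays of $K$.
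But $K$ is the closed convex cone spanned by the vectors $(1,2^{-\nu},4^{-\nu})$, and its set of
extreme rays is countably infinite.

It remains to justify the remark on $d=2$, which shows that the assumption $d\ge3$ is necessary.
Resolution of surfaces \cite{Li} reduces it, as above, to the case
$e(I_i,I_j)=h_i^{\top}Qh_j$, where $-Q$ is the intersection matrix of the exceptional curves.
The matrix $Q$ is positive definite with non-positive off-diagonal entries, and the vectors $Qh_i$
are non-negative.
Gaussian elimination preserves this sign pattern, so $Q^{-1}=L^{\top}L$ for a matrix $L$ with
non-negative entries.
Thus $e(I_i,I_j)=\la LQh_i,LQh_j\ra$ is a sum of matrices $(t_it_j)$ with $t_i\ge0$.
This proves sufficiency of the stated condition.
Necessity follows by taking powers of a single monomial ideal.

\end{document}
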